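\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A parity proof of the strong orientation theorem\\ for crossing families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G=(V,E)$ be a connected graph and $\mathcal{C}$ a crossing family over $V$ with $|\delta_G(U)|\geq 2$ for all $U\in\mathcal{C}$. Abdi, Dalirrooyfard and Neuwohner proved that $G$ can be oriented so that every member of $\mathcal{C}$ is both entered and left by an arc. Their proof rests on the total dual integrality of the intersection of two crossing-submodular base systems. We give a short, self-contained combinatorial proof that uses no polyhedra or linear programming. It needs only two properties of the cut function of a graph, its submodularity and its parity.
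\end{abstract}

\section{Introduction}

Two subsets $U,W$ of a finite set $V$ \emph{cross} if $U\cap W\neq\emptyset$ and $U\cup W\neq V$. A \emph{crossing family} over $V$ is a family $\mathcal{C}\subseteq 2^V$ that contains the intersection and the union of any two of its members that cross. An orientation of a graph $G=(V,E)$ is \emph{strong for $\mathcal{C}$} if every $U\in\mathcal{C}$ has an incoming arc and an outgoing arc. We write $\delta_G(U)$ for the set of edges with exactly one end in $U$. This note gives an elementary proof of the following result.

\begin{theorem}[Abdi, Dalirrooyfard and Neuwohner~\cite{ADN}]\label{thm:main}
If $G=(V,E)$ is a connected graph and $\mathcal{C}$ is a crossing family over $V$ with $|\delta_G(U)|\geq 2$ for every $U\in\mathcal{C}$, then $G$ has an orientation that is strong for $\mathcal{C}$.
\end{theorem}

When $\mathcal{C}$ consists of all nonempty proper subsets of $V$, this is Robbins' theorem~\cite{Robbins}. An example of Schrijver~\cite{Schrijver80} shows that connectivity cannot be dropped.

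The theorem comes from the study of dijoins. A \emph{dicut} of a digraph $D=(V,A)$ is the set of arcs leaving a nonempty proper subset of $V$ that no arc enters. A \emph{dijoin} is a set of arcs that meets every dicut. Woodall~\cite{Woodall} conjectured that there are $\tau$ disjoint dijoins whenever every dicut has at least $\tau$ arcs. Edmonds and Giles~\cite{EG} conjectured a weighted version, which Schrijver's example refutes already for $\tau=2$ and weights in $\{0,1\}$. Chudnovsky, Edwards, Kim, Scott and Seymour~\cite{CEKSS} conjectured that this case does hold if the arcs of weight $1$ form a connected spanning subgraph. They proved it when $D$ is planar, and when that subgraph is a subdivided caterpillar. Theorem~\ref{thm:main} settles their conjecture in the following stronger form.

\begin{theorem}[\cite{ADN}]\label{thm:dijoins}
Let $D=(V,A)$ be a digraph, and let $A_1\subseteq A$ contain at least two arcs of every dicut. If all bridges of the underlying graph of $(V,A_1)$ lie in one connected component, then $A_1$ can be partitioned into two dijoins of $D$.
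\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{ADN}. Building on Abdi, Cornu\'ejols and Zambelli~\cite{ACZ}, it finds a suitable integer vector on the vertices, routes it through $G$, and rounds the resulting flow to an orientation. The difficulty lies in finding the vector. For this, \cite{ADN} invokes the total dual integrality of the intersection of two crossing-submodular base systems (see~\cite{Frank,Schrijver03}), together with the Edmonds--Giles integrality theorem~\cite{EG}.

We keep the idea of routing a vector through $G$, but we find the vector by a parity argument. Starting from zero, we repeatedly add $+1$ and $-1$ alternately around a cycle of an auxiliary bipartite graph. One short induction, Lemma~\ref{lem:blocks}, both supplies this graph and shows that any of its cycles will do. No outside theorem is used.

The ingredients have classical antecedents. Decomposing along a tight set and making several exchanges at once are standard in submodular optimization~\cite{Frank,Fujishige}. Rounding along an alternating cycle is familiar from bipartite matching~\cite{Schrijver03}. Correcting the odd-degree vertices within the slack of the cuts goes back to the odd-vertex pairings of Nash-Williams~\cite{NW}.

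Section~\ref{sec:prelim} fixes notation and proves the lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof-1}. For completeness, Section~\ref{sec:proof-2} derives Theorem~\ref{thm:dijoins} from it.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Cuts.}
Graphs are finite and may have parallel edges. Loops lie in no cut, so we discard them. For $x\in\mathbb{Z}^V$ and $U\subseteq V$, let $x(U)\coloneqq\sum_{v\in U}x_v$. Let $d(U)\coloneqq|\delta_G(U)|$ and $d(v)\coloneqq d(\{v\})$. Counting the contribution of each edge gives, for all $U,W\subseteq V$,
\begin{equation}\label{eq:cuts}
d(U\cap W)+d(U\cup W)\leq d(U)+d(W),
\qquad
d(U)\equiv\sum_{v\in U}d(v)\pmod 2 .
\end{equation}

\paragraph{Crossing-submodular functions.}
A function $f$ on a crossing family $\mathcal{C}$ is \emph{crossing-submodular} if $f(U\cap W)+f(U\cup W)\leq f(U)+f(W)$ whenever $U,W\in\mathcal{C}$ cross. We say that a set $U$ \emph{splits} a set $B$ if both $B\cap U$ and $B\setminus U$ are nonempty.

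\begin{lemma}\label{lem:blocks}
Let $\mathcal{C}$ be a crossing family over $V$, and let $T\subseteq V$ have even size. Let $f\colon\mathcal{C}\to\mathbb{Z}_{\geq 0}$ be crossing-submodular, with $f(U)\equiv|U\cap T|\pmod 2$ for all $U\in\mathcal{C}$. Then $T$ can be partitioned into nonempty blocks of even size so that every $U\in\mathcal{C}$ splits at most $f(U)$ blocks.
\end{lemma}

\begin{proof}
We use induction on $|T|$, the case $T=\emptyset$ being trivial. If $f(U)\geq 1$ for every $U\in\mathcal{C}$ that splits $T$, take $T$ as the only block. Otherwise, some $X\in\mathcal{C}$ with $f(X)=0$ splits $T$. Put $Y\coloneqq V\setminus X$. Then $T\cap X$ and $T\cap Y$ have even size and are smaller than $T$. Let
\[
\mathcal{C}_X\coloneqq\{U\in\mathcal{C}: U\text{ does not split }Y\},
\qquad
\mathcal{C}_Y\coloneqq\{U\in\mathcal{C}: U\text{ does not split }X\}.
\]
Both are crossing families, as not splitting a given set is preserved by intersections and unions. Each $U\in\mathcal{C}_X$ contains all or none of the even set $T\cap Y$, so $f(U)\equiv|U\cap T\cap X|\pmod 2$. Induction therefore gives a partition of $T\cap X$ that works for $\mathcal{C}_X$, and likewise a partition of $T\cap Y$ that works for $\mathcal{C}_Y$. Together they partition $T$.

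A member of $\mathcal{C}_X$ splits no block inside $Y$, so it satisfies the required bound. By symmetry, so does a member of $\mathcal{C}_Y$. Any other $U\in\mathcal{C}$ splits both $X$ and $Y$, and hence crosses $X$. Inside $X$ it splits the same blocks as $U\cap X\in\mathcal{C}_X$, and inside $Y$ it splits the same blocks as $U\cup X\in\mathcal{C}_Y$. The number of blocks it splits is thus at most
\[
f(U\cap X)+f(U\cup X)\leq f(U)+f(X)=f(U).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof-1}

Call a vector $x\in\mathbb{Z}^V$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
x(V)=0\qquad\text{and}\qquad |x(U)|\leq d(U)-2\quad\text{for all }U\in\mathcal{C}.
\end{equation}
The zero vector is feasible by hypothesis. Choose a feasible $x$ for which
\[
T\coloneqq\{v\in V: x_v+d(v)\text{ is odd}\}
\]
is as small as possible. We turn $x$ into the desired orientation in three steps.

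\begin{enumerate}
\item \emph{The set $T$ is empty.} Suppose not. By~\eqref{eq:cuts}, we have $|U\cap T|\equiv x(U)+d(U)\pmod 2$ for all $U\subseteq V$. In particular, $|T|$ is even. By~\eqref{eq:cuts} and~\eqref{eq:feasible}, the functions
\[
f_1(U)\coloneqq d(U)-2+x(U),\qquad f_2(U)\coloneqq d(U)-2-x(U)
\]
are crossing-submodular and nonnegative on $\mathcal{C}$. So Lemma~\ref{lem:blocks} applies to each of them, and gives partitions $\mathcal{P}_1$ and $\mathcal{P}_2$ of $T$.

Form a bipartite graph with the blocks of $\mathcal{P}_1$ on one side and those of $\mathcal{P}_2$ on the other, in which each $v\in T$ is an edge joining the two blocks that contain it. All degrees are at least $2$, so there is a cycle, possibly of length two. Define $z\in\{0,\pm1\}^V$ to be alternately $+1$ and $-1$ on the edges of this even cycle, and $0$ elsewhere.

On each block, $z$ either vanishes or has exactly one entry $+1$ and one entry $-1$. Hence $z(V)=0$. Moreover, a block contributes $0$ to $z(U)$ unless $U$ splits it, in which case it contributes $0$ or $\pm1$. Summing over either partition, we get
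\[
|z(U)|\leq\min\{f_1(U),f_2(U)\}=d(U)-2-|x(U)|\qquad\text{for all }U\in\mathcal{C}.
\]
Thus $x+z$ is feasible. Replacing $x$ by $x+z$ removes the support of $z$ from $T$, which contradicts the choice of $x$.

\item \emph{One can send an odd amount of flow along every edge, in one of its two directions, so that the net outflow at each vertex $v$ is $x_v$.} Start with one unit on each edge, in an arbitrary direction, and let $b_v$ denote the net outflow at $v$. Then $b(V)=0=x(V)$, and $b_v\equiv d(v)\equiv x_v\pmod 2$ by step~1. So if $b\neq x$, there are vertices $s,t$ with $b_s\leq x_s-2$ and $b_t\geq x_t+2$. As $G$ is connected, we can send two more units from $s$ to $t$ along a path of $G$, letting opposite flows on an edge cancel. All amounts stay odd, and $\sum_{v}|b_v-x_v|$ decreases. Repeat until $b=x$.

\item \emph{Orienting each edge in the direction of its flow is strong for $\mathcal{C}$.} The net flow out of a set $U\in\mathcal{C}$ is $x(U)$, and every edge carries at least one unit. If the edges of $\delta_G(U)$ all left $U$, or all entered $U$, we would have $|x(U)|\geq d(U)$, contrary to~\eqref{eq:feasible}.\qed
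\end{enumerate}

Connectivity is used only in step~2. In the notation of~\cite{ADN}, the vector $x$ plays the role of $2(\bar{x}-x')$. Step~1 replaces the polyhedral theorems used there, while steps~2 and~3 are a form of the routing and rounding in that paper.

\section{Proof of Theorem~\ref{thm:dijoins}}\label{sec:proof-2}

Let $G$ be the underlying graph of $(V,A_1)$, and let $K$ be the vertex set of a component that contains all bridges. Let $\mathcal{C}$ consist of the nonempty proper subsets of $V$ that no arc of $D$ enters. This is a crossing family, and $d(U)\geq 2$ for all $U\in\mathcal{C}$.

Every component other than $G[K]$ is bridgeless. Orient it by Theorem~\ref{thm:main}, applied to all nonempty proper subsets of its vertex set. Every set that splits such a component now has an incoming and an outgoing arc.

Let $\mathcal{C}'$ consist of the sets $U\cap K$, where $U\in\mathcal{C}$ splits no component other than $G[K]$. For such $U$ we have $\delta_{G[K]}(U\cap K)=\delta_G(U)$. If $U\cap K$ and $W\cap K$ cross as subsets of $K$, then $U$ and $W$ cross as subsets of $V$, so $\mathcal{C}'$ is a crossing family over $K$. Orienting $G[K]$ by Theorem~\ref{thm:main}, applied to $\mathcal{C}'$, completes an orientation of $G$ that is strong for $\mathcal{C}$.

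Let $J$ be the set of arcs of $A_1$ whose direction agrees with this orientation. For $U\in\mathcal{C}$, every edge of $\delta_G(U)$ leaves $U$ in $D$. Hence the edges oriented out of $U$ belong to $J$, and those oriented into $U$ belong to $A_1\setminus J$. Both sets therefore meet every dicut.\qed

\end{document}
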